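\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\sA{{\sf A}}
\def\sC{{\sf C}}
\def\sT{{\sf T}}
\def\Gr{\operatorname{\sf Gr}}
\def\gr{\operatorname{\sf gr}}
\def\QGr{\operatorname{\sf QGr}}
\def\qgr{\operatorname{\sf qgr}}
\def\Fdim{\operatorname{\sf Fdim}}
\def\fdim{\operatorname{\sf fdim}}
\def\Mod{\operatorname{\sf Mod}}
\def\fmod{\operatorname{\sf mod}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\diag{\operatorname{diag}}
\def\id{\operatorname{id}}
\def\ve{\varepsilon}

\begin{document}

\title[Smith's equivalence for $k\langle x,y\rangle/(y^{r+1})$]{A short proof of Smith's equivalence for the non-commutative curve of Penrose tilings}
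\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14A22, 16E50, 16S38, 16W50}

\keywords{Graded module, quotient category, Penrose tiling, AF-algebra}

\begin{abstract}
S. P. Smith proved that the category of graded modules over $k\langle x,y\rangle/(y^{r+1})$, modulo the unions of finite dimensional modules, is equivalent to the category of modules over a direct limit of products of matrix algebras. For $k=\CC$ and $r=1$ the limit is dense in Connes's C${}^*$-algebra of Penrose tilings. We give an elementary proof, for all $k$ and $r$, by writing down a pair of quasi-inverse functors. One is computed by removing a prefix $y^ix$ from a word, the other by removing a suffix $x^n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an integer $r\ge 1$.

Throughout, $B:=k\langle x,y\rangle/(y^{r+1})$ with $x$ and $y$ in degree one, and $b_n:=\dim_k B_n$.

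\subsection{}
\label{sect.S}
For $n>r$ one has $b_n=b_{n-1}+\cdots+b_{n-r-1}$ (Lemma \ref{lem.prefix}). The algebras
$$
S_n:=M_{b_{n-1}}(k)\times\cdots\times M_{b_{n-r-1}}(k), \qquad n>r,
$$
therefore form a directed system under the maps
$$
\phi_n(s_0,\ldots,s_r):=\big(\diag(s_0,\ldots,s_r),\,s_0,\ldots,s_{r-1}\big).
$$
Let $S$ be its direct limit. We denote the category of right $S$-modules by $\Mod S$, and the finitely presented ones by $\fmod S$.

If $r=1$, the matrix sizes are consecutive Fibonacci numbers and $\phi_n(a,b)=(\diag(a,b),a)$. If also $k=\CC$, the norm completion of $S$ is the algebra attached to the Penrose tilings in \cite[Sect. II.3]{Connes}.

\subsection{The main result}
Let $\Gr B$ be the category of $\ZZ$-graded left $B$-modules and degree-preserving homomorphisms. Its full subcategories $\gr B$, $\fdim B$, and $\Fdim B$ consist, respectively, of the finitely presented modules, the finite dimensional modules, and the unions of finite dimensional modules. Put
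$$
\QGr B:=\frac{\Gr B}{\Fdim B}
\qquad\hbox{and}\qquad
\qgr B:=\frac{\gr B}{\fdim B}.
$$
We check in section \ref{sect.fp} that the second quotient is defined and is a full subcategory of the first. The quotient functor is $\beta^*:\Gr B\to\QGr B$, and $\cO:=\beta^*B$.

\begin{thm}[{Smith \cite[Thm. 1.1 and Sect. 4]{Sm1}}]
\label{thm.main}
There is an equivalence
$$
\QGr B\equiv\Mod S
$$
that takes $\cO$ to $S$ and restricts to an equivalence $\qgr B\equiv\fmod S$.
\end{thm}

We will show that the equivalence and its quasi-inverse are induced by
$$
\Gamma(M)=\varinjlim_n\Hom_{\Gr B}(B_{\ge n},M)
\qquad\hbox{and}\qquad
G(N)=\bigoplus_{n\ge0}Ne_n,
$$
where $e_n\in S$ is the idempotent that projects onto the words ending in $x^n$.

The proof has two ingredients. First, a homomorphism $B_{\ge n}\to M$ is, in high degrees, just a sequence of linear maps satisfying a recurrence of order $r+1$. This shows that $\Gamma$ is exact, and for $M=B$ the recurrence is the definition of $S$. Second, every homogeneous $m\in M_{\ge0}$ defines an element $\delta(m)$ of $\Gamma(M)$, and $f\circ\delta(m)=\delta(f(m))$ for all homomorphisms $f$. This identity makes $G(N)$ a $B$-module and shows that $G$ inverts $\Gamma$.

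\subsection{Earlier proofs}
The proof in \cite{Sm1} finds a free subalgebra of $B$ by a Hilbert series calculation, deduces that $\cO$ is a progenerator, and applies the characterization of module categories by progenerators. It then computes $\End\cO$ as a limit of triangular matrix algebras and compares this with the limit of their diagonal parts. Finitely presented objects are treated through the theory of locally coherent categories.

A second route goes through quivers. Holdaway and Smith \cite{HS}, using a theorem of Artin and Zhang \cite[Prop. 2.5]{AZ}, replace a finitely presented monomial algebra by a path algebra $kQ$, and Smith \cite{Sm2} proves that $\QGr(kQ)$ has a progenerator whose endomorphism ring is ultramatricial. The category $\QGr(kQ)$ can also be described by means of a Leavitt path algebra, a flat localization of a path algebra; see \cite{AB}, \cite{Sm2}, and, for free algebras, \cite[Sect. 4]{Sm3}. These results cover more algebras than we do. To obtain Theorem \ref{thm.main} from them one must still identify the resulting ring with $S$.

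The proof below uses no auxiliary algebra or quiver, no progenerator theorem, and no locally coherent categories. It relies only on the formal facts collected in section \ref{sect.general}.

\subsection{Sources of the ideas}
The ring $\Gamma(B)$ and the decomposition in Lemma \ref{lem.prefix} both occur in \cite[Sect. 4]{Sm1}. For a word $w$, the element $\delta(w)$ is an analogue of a matrix unit in a Cuntz algebra, and the use of the powers of one generator to pass between degrees goes back to Cuntz \cite[Sect. 1.6]{Cuntz}. Comparing a module with its image under two functors, up to $\Fdim$, is also the method of \cite[Sect. 4]{Sm3}, and Lemma \ref{lem.fp} is modelled on \cite[Sect. 2]{Sm3}. The reduction to free modules in Proposition \ref{prop.counit} is the usual Eilenberg--Watts argument. Our contribution is to apply the recurrence to an arbitrary module $M$ and to construct the quasi-inverse directly from $\delta$.

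\section{Some general results}
\label{sect.general}

\subsection{Quotient categories}
Let $\sT$ be a Serre subcategory of an abelian category $\sA$. We recall the following from \cite[Sect. III.1]{Gab}. The category $\sA/\sT$ has the same objects as $\sA$, and
\begin{equation}
\label{eq.hom}
\Hom_{\sA/\sT}(M,L)=\varinjlim\Hom_{\sA}(M',L/L'),
\end{equation}
the limit being over the subobjects $M'\subset M$ and $L'\subset L$ with $M/M',L'\in\sT$. The quotient functor $\beta^*$ inverts the morphisms whose kernel and cokernel lie in $\sT$. An exact functor $F:\sA\to\sC$ to an abelian category that vanishes on $\sT$ factors uniquely as $F=\bar F\beta^*$.

\begin{lemma}
\label{lem.formal}
Let $F$ be as above. If $G:\sC\to\sA$ is a functor such that $FG\cong\id_{\sC}$ and $\beta^*GF\cong\beta^*$, then $\bar F$ and $\beta^*G$ are quasi-inverse equivalences.
\end{lemma}
\begin{pf}
We have $\bar F\beta^*G=FG\cong\id_{\sC}$. The second hypothesis gives isomorphisms $\beta^*G\bar F(X)\cong X$, for $X\in\sA/\sT$, that are natural with respect to the morphisms $\beta^*f$. By (\ref{eq.hom}), every morphism in $\sA/\sT$ is a composite of such morphisms and inverses of such morphisms. Hence $\beta^*G\bar F\cong\id$.
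\end{pf}

\subsection{Graded-coherent rings}
\label{sect.coh}
A graded ring is {\sf left graded-coherent} if every homomorphism between finitely generated graded free left modules has a finitely generated kernel. Over such a ring the finitely presented graded modules form an abelian subcategory, and their finitely generated graded submodules are again finitely presented. This standard fact is needed only in section \ref{sect.fp}.

\section{The algebra $k\langle x,y\rangle/(y^{r+1})$}

A word in $x$ and $y$ is {\sf legal} if $y^{r+1}$ is not a subword of it. The legal words are a basis of $B$, and all other words are zero in $B$. A graded module $M$ lies in $\Fdim B$ if and only if each homogeneous $m\in M$ satisfies $B_dm=0$ for $d\gg0$. For instance, $M/M_{\ge0}$ always lies in $\Fdim B$.

\subsection{Removing a prefix}
For $M\in\Gr B$ define
$$
\mu_n^M:M_{n-1}\oplus\cdots\oplus M_{n-r-1}\longrightarrow M_n,
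\qquad
(m_0,\ldots,m_r)\mapsto\sum_{i=0}^r y^ixm_i.
$$

\begin{lemma}
\label{lem.prefix}
If $n>r$, then $\mu_n^B$ is bijective.
\end{lemma}
\begin{pf}
A legal word of length $n>r$ contains an $x$. It is therefore uniquely of the form $y^ixw$ with $0\le i\le r$ and $w$ legal. Conversely, all words of this form are legal.
\end{pf}

We call the elements of
$$
\Gamma(M):=\varinjlim_n\Hom_{\Gr B}(B_{\ge n},M)
$$
{\sf germs}. Thus a germ is a homomorphism defined in high degrees, two being equal if they agree in high degrees. Composition makes $\Gamma(B)$ a $k$-algebra and $\Gamma(M)$ a right $\Gamma(B)$-module.

\begin{prop}
\label{prop.Gamma}
The algebra $\Gamma(B)$ is isomorphic to $S$. The functor $\Gamma$ is exact, commutes with direct sums, and vanishes on $\Fdim B$.
\end{prop}
\begin{pf}
The components $g_n:B_n\to M_n$ of a germ satisfy, for $n\gg0$,
\begin{equation}
\label{eq.rec}
g_n(y^ixa)=y^ix\,g_{n-i-1}(a), \qquad 0\le i\le r,\quad a\in B_{n-i-1}.
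\end{equation}
Conversely, let $(g_n)_{n\gg0}$ be linear maps satisfying (\ref{eq.rec}) for $n\gg0$. They commute with $x$ in high degrees by the case $i=0$. They also commute with $y$ in high degrees, because the elements $y^ixa$ span $B_n$ and
$$
g_{n+1}(y\cdot y^ixa)=y^{i+1}x\,g_{n-i-1}(a)=y\,g_n(y^ixa).
$$
Here the first equality is (\ref{eq.rec}) if $i<r$, and reads $0=0$ if $i=r$. So the germs are exactly the eventual solutions of (\ref{eq.rec}), up to eventual equality.

By Lemma \ref{lem.prefix}, if $n>r$ and $g_{n-1},\ldots,g_{n-r-1}$ are arbitrary linear maps, there is exactly one $g_n$ satisfying (\ref{eq.rec}). Hence, naturally in $M$,
\begin{equation}
\label{eq.lim}
\Gamma(M)=\varinjlim_{n>r}\ \prod_{i=0}^r\Hom_k(B_{n-i-1},M_{n-i-1}),
\end{equation}
with transition maps $(g_{n-1},\ldots,g_{n-r-1})\mapsto(g_n,g_{n-1},\ldots,g_{n-r})$.

Take $M=B$. Choose ordered bases of $B_0,\ldots,B_r$, and for $n>r$ let $B_n$ inherit one through $\mu_n^B$. Then (\ref{eq.rec}) says that $g_n=\diag(g_{n-1},\ldots,g_{n-r-1})$. Thus (\ref{eq.lim}) is the directed system of section \ref{sect.S}, and $\Gamma(B)\cong S$ as algebras.

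Each term in (\ref{eq.lim}) is an exact functor of $M$ and commutes with direct sums, since the $B_j$ are finite dimensional vector spaces. The direct limit inherits both properties. Finally, if $M\in\Fdim B$, a homomorphism $B_{\ge n}\to M$ has finitely generated, hence finite dimensional, image. Its germ is therefore zero.
\end{pf}

From now on we identify $S$ with $\Gamma(B)$, so that $\Gamma$ is a functor $\Gr B\to\Mod S$.

\subsection{Removing a suffix}

\begin{lemma}
\label{lem.suffix}
Let $n\ge0$. Then $a\mapsto ax^n$ is an isomorphism $B(-n)\to Bx^n$, and $B_{\ge n}=Bx^n\oplus C_n$ in $\Gr B$, where $C_n$ is the span of the legal words of length $\ge n$ that do not end in $x^n$.
\end{lemma}
\begin{pf}
A word $w$ is legal if and only if $wx^n$ is. Adding letters on the left of a word of length $\ge n$ does not alter its last $n$ letters, so $C_n$ is a submodule.
\end{pf}

For $M\in\Gr B$, $n\ge0$, and $m\in M_n$, we can therefore define a homomorphism
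$$
\delta(m):B_{\ge n}\to M
\qquad\hbox{by}\qquad
\delta(m)(ax^n)=am,\quad \delta(m)(C_n)=0.
$$
It depends linearly on $m$, and we use the same symbol for its germ. It is immediate that
\begin{equation}
\label{eq.delta}
f\circ\delta(m)=\delta(f(m))
\end{equation}
for every morphism $f$ in $\Gr B$ with domain $M$. In particular, if a germ $g$ is defined on $B_{\ge p}$ and $a\in B_{\ge p}$ is homogeneous, then $g\,\delta(a)=\delta(g(a))$. Taking $g=\delta(m)$ gives
\begin{equation}
\label{eq.mult}
\delta(m)\,\delta(ax^n)=\delta(am), \qquad m\in M_n,\quad a\in B_d.
\end{equation}

Define $e_n:=\delta(x^n)\in S$. Then $e_0=1$, and the case $a=1$ of (\ref{eq.mult}) says that $\delta(m)e_n=\delta(m)$ for all $m\in M_n$. In particular, $e_n^2=e_n$.

\section{Proof of Theorem \ref{thm.main}}

\subsection{The quasi-inverse}
For $N\in\Mod S$ let $G(N)$ be the graded vector space whose degree $n$ component is $Ne_n$ if $n\ge0$ and zero otherwise. For $a\in B_d$ and $\nu\in G(N)_n$ define
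$$
a\cdot\nu:=\nu\,\delta(ax^n).
$$
This lies in $Ne_{n+d}$ because $\delta(ax^n)e_{n+d}=\delta(ax^n)$. We have $1\cdot\nu=\nu e_n=\nu$ and, by (\ref{eq.mult}), for homogeneous $a'\in B$,
$$
a'\cdot(a\cdot\nu)=\nu\,\delta(ax^n)\,\delta(a'x^{n+d})=\nu\,\delta(a'ax^n)=(a'a)\cdot\nu.
$$
So $G$ is a functor $\Mod S\to\Gr B$. Since the $e_n$ are idempotents, $G$ is exact and commutes with direct sums.

\begin{prop}
\label{prop.unit}
The rule $m\mapsto\delta(m)$ defines a natural homomorphism
$$
\eta_M:M_{\ge0}\longrightarrow G\Gamma(M)
$$
whose kernel and cokernel lie in $\Fdim B$. Consequently $\beta^*G\Gamma\cong\beta^*$.
\end{prop}
\begin{pf}
If $m\in M_n$, then $\delta(m)\in\Gamma(M)e_n$. The map $\eta_M$ is $B$-linear by (\ref{eq.mult}) and natural by (\ref{eq.delta}).

If the germ $\delta(m)$ is zero, then $am=\delta(m)(ax^n)=0$ for all $a\in B_d$, $d\gg0$. So the kernel lies in $\Fdim B$.

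If $g\in\Gamma(M)e_n$, then for all $a\in B_d$, $d\gg0$,
$$
a\cdot g=g\,\delta(ax^n)=\delta(g(ax^n)),
$$
and this is in the image of $\eta_M$. So the cokernel lies in $\Fdim B$.

It follows that $\beta^*$ inverts both natural maps $M\hookleftarrow M_{\ge0}\to G\Gamma(M)$.
\end{pf}

\begin{prop}
\label{prop.counit}
$\Gamma G\cong\id_{\Mod S}$.
\end{prop}
\begin{pf}
For $\nu\in N=G(N)_0$ let $\ve_N(\nu)\in\Gamma G(N)$ be the germ of the homomorphism $B\to G(N)$, $a\mapsto a\cdot\nu=\nu\,\delta(a)$. The map $\ve_N$ is linear and natural in $N$. It is $S$-linear because, for $s\in S$ and $a\in B_d$, $d\gg0$,
$$
\ve_N(\nu s)(a)=\nu s\,\delta(a)=\nu\,\delta(s(a))=\ve_N(\nu)(s(a)).
$$

Taking $N=S$ and $\nu=1$ in this formula gives $\ve_S(s)(a)=\delta(s(a))$, that is, $\ve_S=\Gamma(\eta_B)$. By Propositions \ref{prop.Gamma} and \ref{prop.unit}, $\ve_S$ is an isomorphism. Since $\Gamma G$ commutes with direct sums and cokernels, $\ve_N$ is an isomorphism for all free $N$, and then for all $N$.
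\end{pf}

By Lemma \ref{lem.formal} and Propositions \ref{prop.Gamma}, \ref{prop.unit}, and \ref{prop.counit}, $\Gamma$ induces an equivalence
$$
\bar\Gamma:\QGr B\longrightarrow\Mod S
$$
with quasi-inverse $\beta^*G$, and $\bar\Gamma(\cO)=\Gamma(B)=S$.

\subsection{Finitely presented modules}
\label{sect.fp}

\begin{lemma}
\label{lem.fp}
The ring $B$ is left graded-coherent. Let $M'$ be a graded submodule of $M\in\gr B$.
\begin{enumerate}
\item If $M'\in\Fdim B$, then $\dim_kM'<\infty$.
\item If $M/M'\in\Fdim B$, then $\dim_k(M/M')<\infty$ and $M'\in\gr B$.
\end{enumerate}
\end{lemma}
\begin{pf}
Call $L\in\Gr B$ {\sf recurrent} if its components are finite dimensional, $L_n=0$ for $n\ll0$, and $\mu_n^L$ is bijective for $n\gg0$. A recurrent module is finitely generated, because $L_n\subset B_{\ge1}L$ for $n\gg0$.

Finitely generated graded free modules are recurrent by Lemma \ref{lem.prefix}. Since $\mu_n$ is a natural transformation between exact functors, the kernel and cokernel of a homomorphism between recurrent modules are recurrent. Hence $B$ is left graded-coherent and $M$ is recurrent.

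(1) As $\mu_{n+1}^M$ is injective for $n\gg0$, so is $x:M_n\to M_{n+1}$. But each element of $M'$ is killed by a power of $x$. Thus $M'_n=0$ for $n\gg0$.

(2) A finitely generated module in $\Fdim B$ is finite dimensional. So $M'$ agrees with $M$ in high degrees. It is therefore recurrent, hence finitely generated, hence finitely presented by section \ref{sect.coh}.
\end{pf}

Applying (2) to a free module $M$ shows that $\fdim B\subset\gr B$, so $\qgr B$ is defined. For $M,L\in\gr B$, the lemma shows that the limit (\ref{eq.hom}) runs over the same pairs $(M',L')$ whether it is formed in $\gr B/\fdim B$ or in $\Gr B/\Fdim B$. Thus $\qgr B$ is a full subcategory of $\QGr B$, and the next result finishes the proof of Theorem \ref{thm.main}.

\begin{prop}
An $S$-module is finitely presented if and only if it is isomorphic to $\Gamma(M)$ for some $M\in\gr B$.
\end{prop}
\begin{pf}
($\Leftarrow$)
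By Lemma \ref{lem.fp}(2), $M_{\ge0}\in\gr B$. It is therefore the cokernel of a homomorphism between finite direct sums of modules $B(-n)$ with $n\ge0$. By Lemma \ref{lem.suffix}, each $\Gamma(B(-n))$ is a direct summand of $\Gamma(B_{\ge n})=S$. So $\Gamma(M)=\Gamma(M_{\ge0})$ is the cokernel of a map between finitely generated projective $S$-modules.

($\Rightarrow$)
Let $N$ be the cokernel of a map $S^p\to S^q$. This map is left multiplication by a matrix of germs, and for $n\gg0$ all its entries are defined on $B_{\ge n}$. The matrix then defines a homomorphism $f:(B_{\ge n})^p\to B^q$, and $\Gamma(f)$ is the given map. The cokernel $M$ of $f$ is finitely presented because $B_{\ge n}$ is finitely generated, and $\Gamma(M)\cong N$ because $\Gamma$ is exact.
\end{pf}

\subsection{Remark}
Since $\bar\Gamma$ is an equivalence taking $\cO$ to $S$,
$$
\Hom_{\QGr B}(\cO,-)\cong\Hom_S(S,\bar\Gamma(-))\cong\bar\Gamma.
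$$
So $\bar\Gamma$ is the equivalence found in \cite{Sm1}. The fact that $\cO$ is a progenerator, on which the proof there is built, follows as a consequence.

\end{document}
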